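\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Fe}{F_{\rm el}}
\newcommand{\We}{W_{\rm el}}
\newcommand{\GL}{\mathrm{GL}^+(d)}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}

\begin{document}
\title{The chain rule in viscoplasticity at finite strain:\\
energy balance and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
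\maketitle

\begin{abstract}
Mielke, Rossi and Savar\'e constructed solutions of an energy-dissipation
inequality for finite-strain viscoplasticity. They asked whether their energy
obeys the chain rule that would turn these into solutions of the flow rule. We
show that it does not in general. For every dissipation potential of
$p$-growth there are a frame-indifferent polyconvex material in three
dimensions, a loading, and a solution of the inequality that violates both the
flow rule and the energy balance. The threshold is sharp: the chain rule holds
if the elastic energy density lies in $L^{p'}$, and no smaller exponent
suffices.

We also extend their existence theorem to dissipation potentials of arbitrary
superlinear growth. For every admissible energy, without regularizing it, we
obtain solutions of the flow rule and of the energy balance whenever the
dissipation grows fast enough at large plastic rates.
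\end{abstract}

\section{Introduction}

This paper concerns rate-dependent gradient plasticity for a body
$\Omega\subset\R^d$. The deformation $\varphi$ and the plastic strain $P$
determine the elastic strain $\Fe=\nabla\varphi\,P^{-1}$.

\subsection{Modeling of viscoplasticity}

We use the model of Mielke, Rossi and Savar\'e \cite{MRS}. Its stored energy is
\[
 \cI(t,\varphi,P)=\int_\Omega\Big(\frac1q|\nabla P|^q+K(P)+W(x,\Fe)\Big)\dd x
 -\langle\ell(t),\varphi\rangle .
\]
The deformation minimizes $\cI(t,\cdot,P(t))$ at each time, and $P$ obeys the
flow rule
\begin{equation}\label{flow}
 -\Xi P^{\mathsf T}\in\partial R(x,\dot PP^{-1}),\qquad
 \Xi=\D_P\cI=-\Delta_qP+\D K(P)+B .
\end{equation}
Here $R$ is a convex dissipation density, and
\[
 B=\D_P\big(W(x,\nabla\varphi P^{-1})\big)
  =-\Fe^{\mathsf T}\,\D W(x,\Fe)\,P^{-\mathsf T}
\]
is the backstress. (We fix its sign so that it is this derivative.)

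\subsection{Variational approaches and the missing chain rule}

The rate-independent problem was solved by Mainik and Mielke \cite{MM}, on the
basis of Ball's polyconvexity \cite{Ball}. For $R$ of $p$-growth,
\cite[Thm.~3.3]{MRS} provides solutions of an energy-dissipation inequality
(EDI). A chain rule for the energy would imply that they satisfy \eqref{flow}
and the energy-dissipation balance (EDB). However, the energy only bounds $B$
in $L^1(\Omega)$, and \cite[Rem.~4.11]{MRS} poses the validity of the chain
rule as an open problem. EDB solutions are obtained in \cite[Thm.~5.2]{MRS}
after adding a term $\eta\int\widetilde W(\nabla\varphi)$ to the energy. This
term gives up plastic indifference.

Later models at large strain, such as \cite{DRS}, use higher-order
regularizations. The abstract theory has been extended to Orlicz growth by
Akagi and Schimperna \cite{AS} and by Ruf \cite{Ruf}, and a direct variational
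method is given by Pinzi, Riva and Savar\'e \cite{PRS}. In these theories the
chain rule is either assumed or derived from convexity-type properties. To our
knowledge the question of \cite{MRS} has remained open.

\subsection{The main results}

Theorem~\ref{thm:ex} keeps the assumptions of \cite{MRS} on the energy and
weakens those on $R$. It gives EDI solutions with continuous energy, and an
integrability criterion for the chain rule. It also shows that the criterion
holds automatically when $R$ grows fast enough. So EDB solutions exist for the
original energy once $R$ is modified above any prescribed plastic rate
(Corollary~\ref{cor}).

Theorem~\ref{thm:counter} answers the question of \cite{MRS} in the negative,
for every $p\in(1,\infty)$, and shows that the criterion is sharp in the
Lebesgue scale. In the example, nested cylindrical shells oscillate at
increasing frequencies and pass a fixed power on to the axis, where it
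disappears. A fine oscillation of $P$ acts as a negative stiffness, which
allows this to happen in a stable elastic equilibrium. The use of a lacunary
field with constant flux is modeled on the examples of Eyink \cite{Ey} and of
Cheskidov, Constantin, Friedlander and Shvydkoy \cite{CCFS} for Onsager's
problem.

We do not decide whether, for $R$ of power growth, \emph{some} EDB solution
always exists; see Section~\ref{s:ext}.

\section{Solution concepts}

Let $\cF=\{\varphi\in W^{1,q_\Phi}(\Omega;\R^d):\varphi=\varphi_{\rm Dir}
\text{ on }\Gamma_{\rm Dir}\}$ and $\Omega_T=(0,T)\times\Omega$. We write
\begin{gather*}
 \cE(t,P)=\inf_{\cF}\cI(t,\cdot,P),\qquad
 \cM(t,P)=\mathop{\rm Argmin}_{\cF}\cI(t,\cdot,P),\\
 \cG(P)=\frac1q\int_\Omega|\nabla P|^q\dd x,\qquad \We=W(\cdot,\Fe).
\end{gather*}
The operator $-\Delta_q=\D\cG$ takes values in $W^{1,q}(\Omega)^*$, so it
includes the natural boundary condition. The dissipation potentials are
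\[
 \Psi_P(V)=\int_\Omega R(x,VP^{-1})\dd x,\qquad
 \Psi_P^*(\Xi)=\int_\Omega R^*(x,\Xi P^{\mathsf T})\dd x,
\]
with $\Psi^*_P(\Xi)=\infty$ if $\Xi$ is not an $L^1$ function.

\begin{definition}[Admissible pairs and the chain rule]
A pair $(\varphi,P)$ is \emph{admissible} if $P\in W^{1,1}(0,T;L^1(\Omega))$,
$\sup_t\cE(t,P(t))<\infty$, $\varphi$ is a measurable selection of
$\cM(t,P(t))$, and
\[
 \cJ(t):=\cE(t,P(t))+\int_0^t\Big(\Psi_P(\dot P)+\Psi_P^*(-\Xi)
 +\langle\dot\ell,\varphi\rangle\Big)\dd r
\]
is finite on $[0,T]$. It obeys the \emph{chain rule} if $t\mapsto\cE(t,P(t))$
is absolutely continuous and
\begin{equation}\label{CR}
 \frac{\rm d}{{\rm d}t}\cE(t,P(t))=\int_\Omega\Xi:\dot P\dd x
 -\langle\dot\ell,\varphi\rangle\qquad\text{for a.a.\ }t.
\end{equation}
\end{definition}

\begin{definition}[EDI and EDB solutions]
An admissible pair is an \emph{EDI solution} if $\cJ(t)\le\cJ(s)$ for $s=0$,
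for a.a.\ $s\in(0,T)$, and for all $t>s$. It is an \emph{EDB solution} if $\cJ$
is constant and \eqref{flow} holds a.e.\ in $\Omega_T$.
\end{definition}

The EDI is the conclusion of \cite[Thm.~3.3]{MRS}. When the minimizers are
unique, the chain-rule inequality of \cite[Def.~2.5]{MRS} is \eqref{CR} with
``$\ge$'' in place of ``$=$''.

\section{Assumptions and main results}

\textbf{Assumptions on the stored energy.} These are the assumptions of
\cite[Thm.~3.3]{MRS}. The domain $\Omega$ is bounded and Lipschitz, and
$\Gamma_{\rm Dir}\subset\partial\Omega$ has positive surface measure. The
exponents $q,q_\Phi,q_F,q_P,q_\gamma>d$ satisfy
$\frac1{q_\Phi}=\frac1{q_F}+\frac1{q_P}$ and $\frac2{q_\gamma}+\frac1q<\frac1d$.
\begin{itemize}
\item[(K)] $K\in C^2(\GL)$, $K=\infty$ elsewhere, and
 $K(P)\ge c\,(|P|^{q_P}+(\det P)^{-q_\gamma})-C$.
\item[(L)] $\ell\in C^1([0,T];W^{1,q_\Phi}(\Omega;\R^d)^*)$.
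\item[(W)] $W\ge0$ is a normal convex integrand of the minors of $F$. It is
 finite exactly on $\GL$ and differentiable there, and
 $W\ge j(x)+c|F|^{q_F}$ with $j\in L^1(\Omega)$. The Mandel tensor
 $M(F)=F^{\mathsf T}\D W(x,F)$ satisfies, for $N$ in a fixed neighborhood of
 $\mathbf 1$,
 \[
 |M(F)|\le C(W(x,F)+1),\qquad |M(FN)-M(F)|\le C|N-\mathbf 1|(W(x,F)+1).
 \]
\end{itemize}

\noindent\textbf{Assumption on the dissipation.} By a \emph{Young function} we
mean a convex superlinear $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. Its
conjugate $\Phi^*$ is again a Young function. We write $f\in L^\Phi$ if
$\Phi(\eps|f|)$ is integrable for some $\eps>0$.
\begin{itemize}
\item[(R)] $R\ge0$ is a normal convex integrand with $R(x,0)=0$, and for some
 Young function $\Phi$,
 \[
 \Phi(|V|/C)-C\le R(x,V)\le\Phi(C|V|)+C .
 \]
\end{itemize}
The assumption in \cite{MRS} is the case $\Phi(r)=r^p$, together with the
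condition that $R^*$ is constant on each set $\partial R(x,V)$.

\begin{theorem}[EDI and EDB solutions]\label{thm:ex}
Assume \textup{(K), (L), (W), (R)}.
\begin{enumerate}
\item[\rm(i)] If $\cE(0,P_0)<\infty$, there is an EDI solution with $P(0)=P_0$.
\item[\rm(ii)] Every EDI solution has $P\in C([0,T];W^{1,q}(\Omega))$, and
 $\cJ$ is continuous and nonincreasing on all of $[0,T]$.
\item[\rm(iii)] Every admissible pair with $\We\in L^{\Phi^*}(\Omega_T)$ obeys
 the chain rule. Every EDI solution with this property is an EDB solution.
\item[\rm(iv)] There is a Young function $\Phi_0$, depending only on the energy,
 with the following property. If $\Phi-\Phi_0$ is bounded below, then every
 EDI solution is an EDB solution.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\Lambda>0$ and replace $R$ by $R(x,V)+\Phi_0((|V|-\Lambda)_+)$. Then an EDB
solution exists for every initial datum of finite energy. It satisfies the
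original flow rule wherever $|\dot PP^{-1}|<\Lambda$.
\end{corollary}

Indeed, the new potential satisfies (R) with $\Phi+\Phi_0$. For $\Phi(r)=r^p$,
the criterion in (iii) reads $\We\in L^{p'}(\Omega_T)$ with $p'=p/(p-1)$. The
next result shows that this exponent cannot be lowered.

\begin{theorem}[Failure of the chain rule]\label{thm:counter}
Let $\Omega=\mathbb D\times(0,\pi)\subset\R^3$, where $\mathbb D$ is the unit
disc, and let $\Gamma_{\rm Dir}=\partial\mathbb D\times(0,\pi)$ and
$\varphi_{\rm Dir}=\mathrm{id}$. Take any exponents as above, any $K$
satisfying \textup{(K)}, and any $R$ satisfying \textup{(R)} with
$\Phi(r)=r^p$, $1<p<\infty$. Let $1\le m<p'$.

Then there are a frame-indifferent $W$ satisfying \textup{(W)}, a loading
satisfying \textup{(L)}, a constant $\kappa>0$, and an EDI solution
$(\varphi,P)$ such that:
\begin{enumerate}
\item[\rm(i)] $\cM(t,P(t))=\{\varphi(t)\}$ and
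 $|\nabla\varphi(t)-\mathbf 1|\le\frac1{10}$ for all $t$, and
 $\We\in L^\infty(0,T;L^m(\Omega))$;
\item[\rm(ii)] $t\mapsto\cE(t,P(t))$ is absolutely continuous, and
\begin{equation}\label{defect}
 \frac{\rm d}{{\rm d}t}\cE(t,P(t))=\int_\Omega\Xi:\dot P\dd x
 -\langle\dot\ell,\varphi\rangle-\kappa ;
\end{equation}
\item[\rm(iii)] in every time interval, $\cJ$ is strictly decreasing and
 \eqref{flow} fails on a set of positive measure.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:ex}}

\subsection{Basic properties of $\cE$}

Let $\cK_S$ be the set of triples $(t,\varphi,P)$ with $\varphi\in\cM(t,P)$ and
$\cE(t,P)\le S$. We use two facts from \cite{MRS}.

First, by \cite[Lemmas 4.2 and 4.3]{MRS}, $\cM(t,P)\ne\emptyset$ whenever
$\cE(t,P)<\infty$. Moreover, for some constants $C$ and $C_0$, all minimizers
satisfy
\begin{equation}\label{coer}
 1+\|\varphi\|_{W^{1,q_\Phi}}\le C(\cE(t,P)+C_0),
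\end{equation}
and $\|P\|_{W^{1,q}}+\|P^{-1}\|_{L^\infty}+\|\We\|_{L^1}$ is bounded on $\cK_S$.

Second, by \cite[Lemma 4.5]{MRS}, (W) and (K), there are $r_S>0$ and $C_S\ge1$
with the following property. Let $\cE(t,P)\le S$ and $\det\nabla\varphi>0$, and
put $\varrho=C_S(\We+1)$. Then $|B|+|\D K(P)|\le\varrho$, and for
$|H|\le r_S$,
\begin{equation}\label{taylor}
\begin{split}
 &|W(x,\nabla\varphi(P+H)^{-1})-\We-B:H|\\
 &\qquad+|K(P+H)-K(P)-\D K(P):H|\le\varrho|H|^2 .
\end{split}
\end{equation}

The next lemma is a variant of \cite[Lemma 4.9]{MRS}. The argument for the
stresses goes back to \cite{DFT,FM}.

\begin{lemma}[Closedness]\label{l:closed}
Every sequence in $\cK_S$ has a subsequence along which $t_n\to t$,
$\varphi_n\weakto\varphi$ in $W^{1,q_\Phi}$, and $P_n\to P$ uniformly. For any
such sequence:
\begin{enumerate}
\item[\rm(a)] $(t,\varphi,P)\in\cK_S$, and $W_{{\rm el},n}\weakto\We$ and
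 $B_n\weakto B$ in $L^1(\Omega)$. In particular,
 $\cE(t_n,P_n)-\cG(P_n)\to\cE(t,P)-\cG(P)$.
\item[\rm(b)] Let $Q_n$ be bounded in $W^{1,q}$ with $Q_n\to P$ uniformly, and
 let $\Xi_n=-\Delta_qQ_n+\D K(P_n)+B_n+e_n$ with $e_n\to0$ in $L^1$. Then
 $\liminf\Psi^*_{P_n}(-\Xi_n)\ge\Psi_P^*(-\Xi)$, where $\Xi=\D_P\cI(t,\varphi,P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subsequence exists by the bounds above and $q>d$.

(a) Weak continuity of minors and polyconvexity give, for measurable
$E\subset\Omega$ and small $H\in L^\infty$,
\begin{equation}\label{lsc}
 \int_EW(x,\nabla\varphi(P+H)^{-1})\dd x\le
 \liminf_{n}\int_EW(x,\nabla\varphi_n(P_n+H)^{-1})\dd x .
\end{equation}
By \eqref{taylor}, the elastic energy of a fixed competitor of finite energy
converges as $P_n\to P$. Hence $\varphi$ is a minimizer. Taking $\varphi$ itself
as competitor gives $\int W_{{\rm el},n}\to\int\We$. Now \eqref{lsc} with $H=0$,
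applied to $E$ and to its complement, yields $W_{{\rm el},n}\weakto\We$.

Next apply \eqref{lsc} with $E=\Omega$ and $\pm hH$, and use \eqref{taylor}. This
gives $\limsup|\int(B_n-B):H|\le Ch$ for all small $h>0$.

(b) We may assume that $\Psi^*_{P_n}(-\Xi_n)$ is bounded and tends to its lower
limit. By (R), a subsequence of $\Xi_n$ converges weakly in $L^1$, and
$\Delta_qQ_n$ is bounded in $L^1$. Convexity gives
\begin{equation}\label{Gconv}
 \cG(Q_n)-\cG(P)\le\|\Delta_qQ_n\|_{L^1}\|Q_n-P\|_{L^\infty}.
\end{equation}
So $Q_n\to P$ strongly in $W^{1,q}$, and the weak limit of $\Xi_n$ is $\Xi$.
Then $\Xi_nP_n^{\mathsf T}\weakto\Xi P^{\mathsf T}$ in $L^1$, and the claim
follows from the convexity of $R^*$.
\end{proof}

\subsection{Continuity of the energy and the chain rule}

An admissible pair has $P\in C([0,T];C(\overline\Omega))$ by interpolation. By
(R), it also has $\dot P\in L^\Phi(\Omega_T)$ and $\Xi\in L^{\Phi^*}(\Omega_T)$.

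\begin{lemma}[Continuity in the mean]\label{l:mean}
For an admissible pair, $\cE(t,P(t))-\cG(P(t))$ is continuous. If
$I\subset[0,T]$ are intervals with endpoint $s$ that shrink to $s$, then
\[
 \frac1{|I|}\int_I|\cE(t,P(t))-\cE(s,P(s))|\dd t\to0 .
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{l:closed}(a). The map
$t\mapsto\cG(P(t))$ is lower semicontinuous, so it remains to estimate it from
above. For a.a.\ $t\in I$, convexity and the $L^1$ bound on $\D K+B$ give
\[
 \cG(P(t))-\cG(P(s))\le\int_I\!\int_\Omega|\Xi(t)||\dot P(r)|\dd x\dd r
 +C\|P(t)-P(s)\|_{L^\infty}.
\]
By Young's inequality, the average over $t\in I$ of the first term is at most
$\eps^{-2}\int_I\int_\Omega\big(\Phi^*(\eps|\Xi|)+\Phi(\eps|\dot P|)\big)$. This
tends to $0$ for a suitable fixed $\eps>0$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Suppose only that $\cJ(t)\le\cJ(s)$ for all $s<t$ outside a null set. Averaging
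and Lemma~\ref{l:mean} extend this to all $s<t$ in $[0,T]$. A monotone function
that is continuous in the mean from both sides is continuous. Hence $\cG(P(t))$
is continuous, and uniform convexity gives $P\in C([0,T];W^{1,q})$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Now $\varrho$, $B$ and $\Delta_qP=\D K+B-\Xi$ all belong to
$L^{\Phi^*}(\Omega_T)$. Write $\delta_hf(t)=f(t+h)-f(t)$. For $f\in L^{\Phi^*}$
and small $\eps$, the inequalities of Young and Jensen give
\[
 \eps^2|f|\Big|\frac{\delta_hP}h\Big|\le\Phi^*(\eps|f|)
 +\frac1h\int_t^{t+h}\Phi(\eps|\dot P|)\dd r .
\]
The right side converges in $L^1$ as $h\to0$, and $\delta_hP/h\to\dot P$ in
measure. So $f\,\delta_hP/h\to f\dot P$ in $L^1$, locally in time.

For small $h$ of either sign, convexity and \eqref{taylor}, with $\varphi(t)$ as
competitor at time $t+h$, yield
\begin{align*}
 \delta_h\cG&\ge\int_\Omega-\Delta_qP:\delta_hP\dd x,\\
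 \delta_h(\cE-\cG)&\le\int_\Omega\big((\D K+B):\delta_hP+\varrho|\delta_hP|^2\big)\dd x
 -\langle\delta_h\ell,\varphi\rangle .
\end{align*}
Divide by $h$, test with a nonnegative function in $C_c^\infty(0,T)$, and let
$h\downarrow0$ and $h\uparrow0$. The quadratic term vanishes because
$\delta_hP\to0$ uniformly. The two signs of $h$ give opposite inequalities, so
\eqref{CR} holds in the sense of distributions. Its right side is integrable,
and Lemma~\ref{l:mean} then gives absolute continuity.

Consequently
\[
 \dot\cJ=\int_\Omega\Big(R(x,\dot PP^{-1})+R^*(x,-\Xi P^{\mathsf T})
 +\Xi P^{\mathsf T}:\dot PP^{-1}\Big)\dd x ,
\]
and the integrand is nonnegative. For an EDI solution it must vanish a.e. This
is \eqref{flow}, and $\cJ$ is constant.
\end{proof}

\begin{proof}[Proof of \textup{(iv)}]
By Lemma~\ref{l:closed}(a) and the Dunford--Pettis theorem, the densities $\We$
belonging to $\cK_S$ are equi-integrable. For $j\in\mathbb N$ choose $M_j\ge j$
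such that $\int(\We-M_j)_+\le2^{-j}$ on $\cK_j$. Then
$\Theta(r)=\sum_j(r-M_j)_+$ is a Young function, and $\int\Theta(\We)$ is
bounded on every $\cK_S$. Put $\Phi_0=\Theta^*$. If $\Phi\ge\Phi_0-C$, then
$\Phi^*\le\Theta+C$, so (iii) applies to every admissible pair.
\end{proof}

\subsection{Conclusion of the proof: existence}

We use a convex splitting in the spirit of Eyre \cite{Eyre}. It yields the
discrete EDI without variational interpolants.

\paragraph{Step 1: the scheme.}
Let $\tau=T/N$, $t_n=n\tau$ and $P^0=P_0$. Let $S$ be a bound to be fixed below,
and suppose $(t_{n-1},\varphi^{n-1},P^{n-1})\in\cK_S$. Evaluate $g=\D K+B$ and
$\varrho$ at this triple. Put $P^n=P^{n-1}+H$, where $H\in W^{1,q}$ minimizes
the convex, continuous and coercive functional
\[
 \tau\Psi_{P^{n-1}}(H/\tau)+\cG(P^{n-1}+H)+\int_\Omega(g:H+\varrho|H|^2)\dd x .
\]
Since $|g|\le\varrho$, comparison with $H=0$ bounds
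$\cG(P^n)+\tau\Psi_{P^{n-1}}(H/\tau)$ in terms of $S$. Superlinearity and
interpolation give $\|H\|_{L^\infty}\to0$ as $\tau\to0$, uniformly in $n$. So
\eqref{taylor} applies for small $\tau$.

The integrand $R(x,\cdot)$ is Lipschitz on bounded sets, uniformly in $x$. The
convex sum rule therefore shows that
\[
 \Xi^n:=-\Delta_qP^n+g+2\varrho H
\]
is a bounded function with
$-\Xi^n(P^{n-1})^{\mathsf T}\in\partial R(x,\tau^{-1}H(P^{n-1})^{-1})$. Use
$\varphi^{n-1}$ as competitor at time $t_n$. Convexity of $\cG$, \eqref{taylor}
and Fenchel's equality give
\begin{equation}\label{disc}
\begin{split}
 \cE(t_n,P^n)&+\tau\Psi_{P^{n-1}}(H/\tau)+\tau\Psi^*_{P^{n-1}}(-\Xi^n)\\
 &\le\cE(t_{n-1},P^{n-1})-\langle\ell(t_n)-\ell(t_{n-1}),\varphi^{n-1}\rangle .
\end{split}
\end{equation}
By \eqref{coer}, $\cE+C_0$ grows by at most a factor $1+C\tau$ per step, with $C$
independent of $S$. So the induction closes with $S=e^{CT}(\cE(0,P_0)+C_0)-C_0$,
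and the total dissipation is bounded.

\paragraph{Step 2: compactness.}
On $(t_{n-1},t_n]$ let $\overline t_\tau$, $\overline P_\tau$, $\underline P_\tau$,
$\varphi_\tau$, $\Xi_\tau$ equal $t_n$, $P^n$, $P^{n-1}$, $\varphi^{n-1}$,
$\Xi^n$. Let $P_\tau$ be the piecewise affine interpolant. By (R), $\dot P_\tau$
is equi-integrable. Along a subsequence, all three interpolants of $P^n$
converge uniformly on $\Omega_T$ to some $P$, and $\dot P_\tau\weakto\dot P$ in
$L^1(\Omega_T)$.

Moreover, $\Delta_q\overline P_\tau$ is bounded in $L^1(\Omega_T)$. By
\eqref{Gconv} and lower semicontinuity,
$\cG(\overline P_\tau)\to\cG(P)$ in $L^1(0,T)$. With Lemma~\ref{l:closed}(a), a
further subsequence satisfies
$\cE(\overline t_\tau,\overline P_\tau(t))\to\cE(t,P(t))$ for a.a.\ $t$.

\paragraph{Step 3: selection and limit passage.}
The set $\{(t,\varphi):\varphi\in\cM(t,P(t))\}$ is compact and metrizable for
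the weak topology in $\varphi$. On it, the function
\[
 f(t,\varphi)=\Psi^*_{P(t)}\big({-}\D_P\cI(t,\varphi,P(t))\big)
 +\langle\dot\ell(t),\varphi\rangle
\]
is lower semicontinuous. Both facts follow from Lemma~\ref{l:closed}. So there
is a measurable selection $\varphi(t)$ of minimizers of $f(t,\cdot)$.
Lemma~\ref{l:closed}(b), with $e_n=2\varrho H$, gives for every $t>0$
\[
 f(t,\varphi(t))\le\liminf_{\tau\to0}\Big(\Psi^*_{\underline P_\tau(t)}(-\Xi_\tau(t))
 +\langle\dot\ell(t),\varphi_\tau(t)\rangle\Big).
\]
Now sum \eqref{disc}, and use Fatou's lemma and the weak lower semicontinuity of
$\int\Psi$. It follows that $(\varphi,P)$ is admissible and that
$\cJ(t)\le\cJ(s)$ for all $s<t$ outside a null set. The proof of (ii) extends
this to all $0\le s<t\le T$. This proves (i).\hfill$\Box$

\section{Proof of Theorem \ref{thm:counter}}

We use cylindrical coordinates $(r,\vartheta,x_3)$ with frame
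$e_r,e_\vartheta,e_3$, and look for
\[
 \varphi=x+v(t,r)e_r+z(t,r,x_3)e_3,\qquad
 P=\mathrm{diag}(1,1,h),\qquad h=h_0(r)+u(t,r,x_3).
\]
Fix $\eps=\frac1{100}$, an exponent $b\in(2/p',2/m)$, and an integer
$n>16^{p'+3}$. Put
\[
 r_k=2^{-k},\qquad N_k=n^k,\qquad A_k=\Omega\cap\{r_{k+1}<r<r_k\}.
\]
On $A_k$ we write $s=N_kt$ and $y=r/r_k$. Two parameters are chosen at the end:
first $\Lambda\ge1$, then a large $k_0\ge2$. The constants $c$, $C$ and those in
$O(\cdot)$ do not depend on $k$, $k_0$ or $\Lambda$.

\subsection{A radial cascade}

Let $a$ be the hat function with nodes $\frac12,1,2$ and $a(1)=1$. Put
$\tilde a(y)=a(y)/\sum_{j\in\mathbb Z}a(2^jy)^2$, and define
\[
 v=\eps\sum_{k\ge k_0}r_k\,a(r/r_k)\cos N_kt,\qquad
 \chi=-\Lambda\sum_{k\ge k_0}\frac{\tilde a(r/r_k)}{N_kr_k}\sin N_kt .
\]
The stress field
\[
 \Sigma_1=\frac\chi r\,e_r\otimes e_r+\partial_r\chi\;e_\vartheta\otimes e_\vartheta
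\]
is the planar cofactor matrix of the gradient of $\chi e_r$. This map is
Lipschitz and has compact support in $\mathbb D$. Hence
\begin{equation}\label{S1}
 \int_\Omega\Sigma_1:\nabla\zeta\dd x=0\ \ \text{for all }\zeta\in W^{1,1}(\Omega;\R^3),
 \qquad \Sigma_1:\nabla\dot\varphi=\frac1r\partial_r(\chi\dot v).
\end{equation}

On $A_k$ with $k\ge k_0$ we have $v=r_k\hat v$ and
$\chi=\Lambda(N_kr_k)^{-1}\hat\chi$, where
\[
 \hat v=\eps\big((2y-1)\cos s+(1-y)\cos ns\big),\qquad
 \hat\chi=-\tilde a(y)\sin s-\tfrac2n\tilde a(2y)\sin ns .
\]
Set $E=(\partial_y\hat v,\hat v/y)$ and $Y=(\hat\chi/y,\partial_y\hat\chi)$.
These are smooth on $\R\times[\frac12,1]$ and independent of $k$. We have
\begin{gather*}
 E=(\partial_rv,v/r),\qquad(\chi/r,\partial_r\chi)=\Lambda N_k^{-1}r_k^{-2}\,Y,\\
 |E_1|\le3\eps,\qquad|E_2|\le\eps,\qquad(1-y)E_1+yE_2=\eps\cos s .
\end{gather*}

\begin{lemma}\label{l:w}
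There is a smooth, compactly supported function $w$ on
$[\frac12,1]\times\R^2\times\R$, with variables $(y,\lambda',e)$, such that
$\partial_{\lambda'}w=Y(s,y)$ and $\partial_ew=0$ at the points
$(y,E(s,y),\eps\sin s)$.
\end{lemma}

\begin{proof}
We have $Y\cdot\partial_sE=y^{-1}\partial_y(\hat\chi\,\partial_s\hat v)$, and
\[
 \int_0^{2\pi}\hat\chi\,\partial_s\hat v\dd s
 =\pi\eps\big(a(y)\tilde a(y)+a(2y)\tilde a(2y)\big)=\pi\eps
\]
does not depend on $y$. So $g(s,y)=\int_0^sY\cdot\partial_sE$ is
$2\pi$-periodic. Near the points in question, put
$\mathsf s=\arg\big((1-y)\lambda_1+y\lambda_2+\mathrm ie\big)$ and
\[
 w=g(\mathsf s,y)+Y(\mathsf s,y)\cdot(\lambda'-E(\mathsf s,y)).
\]
At these points $\mathsf s=s$, and the derivative of this expression with
respect to $\mathsf s$ vanishes. Multiplying by a cutoff completes the proof.
\end{proof}

\subsection{A convex law that carries the cascade}

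Fix a smooth $\psi\ge0$ with $0<\psi''\le1$, $|\psi'|\le\frac13$, and
$\psi(\lambda)=\lambda^2/2$ for $|\lambda|\le\frac14$. Fix a smooth, even,
$2\pi$-periodic function $\varpi$ of mean one that is supported in
$\{|\cos\xi|>\frac12\}$. For $\lambda\in\R^3$ and parameters $y,\xi,\mu$, define
\begin{align*}
 \Gamma(\lambda)={}&\lambda_1+\lambda_2+\tfrac3{32}\psi(\lambda_1)+\tfrac4{81}\psi(\lambda_2)
 +\psi\big(\lambda_3-\tfrac34\lambda_1\cos2\xi-\tfrac89\lambda_2\cos3\xi\big)\\
 &+\mu\,\varpi(\xi)\,
 w\Big(y,\lambda_1,\lambda_2,\frac{\lambda_3-\lambda_1\cos2\xi-\lambda_2\cos3\xi}{\cos\xi}\Big).
\end{align*}
The first line has a positive definite Hessian, and the last term is supported
in a fixed compact set of $\lambda$. So there is $\mu_0>0$ such that, for
$0\le\mu\le\mu_0$, the function $\Gamma$ is strictly convex, has bounded first
and second derivatives, and satisfies
\begin{equation}\label{mono}
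 \partial_1\Gamma,\ \partial_2\Gamma\ge\tfrac12,\qquad|\partial_3\Gamma|\le\tfrac12,
 \qquad\Gamma\ge-3\ \text{ on }[-1,\infty)^3 .
\end{equation}

Now put
\[
 U(s,y,\xi)=\eps\sin s\cos\xi+\tfrac14E_1\cos2\xi+\tfrac19E_2\cos3\xi,\qquad
 \lambda^*=(E_1,E_2,-\partial_\xi^2U).
\]
At $\lambda^*$, the argument of the third $\psi$ is $U$, and the last argument of
$w$ is $\eps\sin s$. Lemma~\ref{l:w} gives $\partial_3\Gamma=U$ and
\begin{align*}
 \partial_1\Gamma&=1+\tfrac3{32}E_1-\tfrac34U\cos2\xi+\mu\varpi Y_1,\\
 \partial_2\Gamma&=1+\tfrac4{81}E_2-\tfrac89U\cos3\xi+\mu\varpi Y_2 .
\end{align*}
The $\xi$-means of $U\cos2\xi$ and $U\cos3\xi$ are $E_1/8$ and $E_2/18$, and all
terms are even in $\xi$. Therefore
\begin{equation}\label{cell}
 \partial_3\Gamma(\lambda^*)=U,\qquad
 \partial_j\Gamma(\lambda^*)=1+\mu Y_j+\partial_\xi H_j\quad(j=1,2),
\end{equation}
where $H_j(s,y,\xi,\mu)$ is smooth, is periodic in $s$ and $\xi$, and vanishes
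for $\xi\in\pi\mathbb Z$.

\subsection{The plastic strain and the stored energy}

\paragraph{The static part.}
Let $\gamma=(q-b)/(q-1)$. Choose a smooth $h_0:(0,1]\to[1,2]$ that equals
$2-r^\gamma$ for $r\le\frac12$ and is constant near $r=1$. Put
\[
 \sigma=(2-b)\gamma^{q-1}r^{-b},\qquad\omega=|h_0'|^{q-2}.
\]
Since $0<b<2$ and $q>3$, we have $h_0\in W^{1,q}(\Omega)$, and
$\sigma\in L^m(\Omega)$ by the choice of $b$. For $r\le\frac12$,
\begin{equation}\label{back}
 -\Delta_qh_0=\sigma=(2-b)\,\omega|h_0'|/r,\qquad r|h_0'|\le C,\qquad
 \omega\le C\sigma^2 .
\end{equation}

\paragraph{The oscillating part.}
On $A_k$ with $k\ge k_0$, set
\[
 \xi=\frac{x_3}{\rho_k},\qquad\alpha=\frac{\sigma\rho_k^2}\omega,\qquad
 \beta=\sigma\alpha,\qquad\mu=\frac{\Lambda}{N_kr_k^2\beta}.
\]
Here $1/\rho_k$ is the largest integer for which $\mu\le\mu_0$ on $A_k$. By
\eqref{back}, it is positive if $k_0$ is large. The functions $\sigma$ and
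$\omega$ are powers of $r$, so $c\le\mu\le\mu_0$ on $A_k$. With
$\delta_k=\rho_k/r_k$, it follows that
\begin{equation}\label{sizes}
\begin{gathered}
 c\Lambda r_k^{-2}\le N_k\beta\le C\Lambda r_k^{-2},\qquad
 \delta_k\le C\sqrt\Lambda\,r_k^{-2}N_k^{-1/2},\\
 \alpha/\rho_k\le C\delta_k|h_0'|,\qquad\alpha\le C\delta_k^2 .
\end{gathered}
\end{equation}
By the choice of $n$,
\begin{equation}\label{small}
 \sum_{k\ge k_0}r_k^{-2p'-4}\delta_k\to0\qquad\text{as }k_0\to\infty .
\end{equation}
From now on $k_0$ is so large that this sum is small.

Let $\eta_k\in C_c^\infty((r_{k+1},r_k);[0,1])$ equal $1$ on
$[r_{k+1}+\rho_k,r_k-\rho_k]$, with $|\eta_k'|\le2/\rho_k$ and
$|\eta_k''|\le C/\rho_k^2$. We call the corresponding part of $A_k$ its
\emph{bulk}. Let $\delta(x)=\delta_k$ in the bulk and $\delta(x)=1$ in the rest
of $A_k$. Then
\begin{equation}\label{gauge}
 \int_{A_k}\delta^\theta\dd x\le Cr_k^2\delta_k\qquad\text{for }\theta\ge1 .
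\end{equation}
On $A_k$ define
\[
 u=\eta_k\alpha U,\qquad z=-\eta_k\rho_k\,\partial_\xi U .
\]
In the outer region $\{r>r_{k_0}\}$, put $u=z=0$, $\xi=\mu=0$ and
$\beta=\sigma(1)$. Then $\beta\le\sigma$ everywhere.

We have $\partial_rz=O(\delta)$, $|\partial_rz|\le7\eps$, $|\partial_3z|\le5\eps$
and $|u|\le\frac1{10}$. Hence $|\nabla\varphi-\mathbf 1|\le\frac1{10}$,
$|\Fe|<4$ and $\det\Fe>\frac14$. The columns of $\Fe$ are
\begin{equation}\label{Fe}
\begin{gathered}
 \Fe e_r=(1+\partial_rv)e_r+\partial_rz\,e_3,\qquad
 \Fe e_\vartheta=(1+v/r)e_\vartheta,\\
 \Fe e_3=h^{-1}(1+\partial_3z)e_3 .
\end{gathered}
\end{equation}

\paragraph{The stored energy.}
Let $\nu=\max\{q_F,5\}$, and define
\begin{align*}
 \lambda(x,F)&=\big(|Fe_r|-1,\ |Fe_\vartheta|-1,\ h_0|Fe_3|-1\big),\\
 W_{\rm c}(x,F)&=4\sigma+\sigma h_0^2|Fe_3|+\beta\,\Gamma(\lambda(x,F)),\\
 W(x,F)&=W_{\rm c}(x,F)+\sigma(|F|-4)_+^\nu+\sigma\big((\det F)^{-1}-4\big)_+^\nu ,
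\end{align*}
with $W=\infty$ if $\det F\le0$.

\begin{lemma}\label{l:W}
The density $W$ is frame-indifferent and satisfies \textup{(W)}. Moreover,
$W_{\rm c}(x,\cdot)$ is strictly convex, and $W=W_{\rm c}$ near $\Fe$.
\end{lemma}

\begin{proof}
Frame indifference and the last claim are immediate. By \eqref{mono} and
$\beta\le\sigma$, $W_{\rm c}$ is a strictly convex function of the three column
lengths, strictly increasing in each of them. It is therefore strictly convex in
$F$, and $W$ is polyconvex. Also $W_{\rm c}\ge\sigma$, so
\begin{equation}\label{Wlow}
 W\ge c\,\sigma\big(1+|F|^\nu+(\det F)^{-\nu}\big).
\end{equation}
This gives the coercivity, because $\sigma\ge\sigma(1)$.

On $\mathrm{GL}^+(3)$ we have $|\D W_{\rm c}|\le C\sigma$ and
$|\D^2W_{\rm c}|\le C\sigma(1+|F|^2/\det F)$. By \eqref{Wlow} and Young's
inequality, $|F||\D W_{\rm c}|+|F|^2|\D^2W_{\rm c}|\le CW$. The other two terms
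of $W$ have the Mandel tensors
\[
 \nu\sigma(|F|-4)_+^{\nu-1}\frac{F^{\mathsf T}F}{|F|}\qquad\text{and}\qquad
 -\nu\sigma\big((\det F)^{-1}-4\big)_+^{\nu-1}\frac{\mathbf 1}{\det F}.
\]
Thus $M(FN)$ and its derivative in $N$ are bounded by $CW(x,F)$ for $N$ near
$\mathbf 1$. This proves both stress bounds.
\end{proof}

In particular $\We\le C\sigma$, so $\We\in L^\infty(0,T;L^m(\Omega))$.

\subsection{The loading and the minimality of $\varphi$}

By \eqref{Fe}, the Piola stress $\Sigma=\D W(x,\Fe)P^{-\mathsf T}$ is
\begin{equation}\label{piola}
 \Sigma=\beta\,\partial_1\Gamma\,\frac{\Fe e_r}{|\Fe e_r|}\otimes e_r
 +\beta\,\partial_2\Gamma\;e_\vartheta\otimes e_\vartheta
 +\frac{h_0}h\big(\sigma h_0+\beta\,\partial_3\Gamma\big)e_3\otimes e_3 ,
\end{equation}
where $\Gamma$ is evaluated at $\lambda(x,\Fe)$.

On $A_k$ with $k\ge k_0$, put
\[
 X=\eta_k\rho_k\beta\,(H_1\,e_r\otimes e_r+H_2\,e_\vartheta\otimes e_\vartheta),\qquad
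 \Sigma_2=\partial_3X-(\mathop{\rm div}X)\otimes e_3 .
\]
In the outer region put $\Sigma_2=0$. The field $\Sigma_2$ is divergence-free.
Since $1/\rho_k$ is an integer, $X$ vanishes at $x_3=0$ and $x_3=\pi$. So
$\Sigma_2$ has zero traction on $\partial A_k$, and
\begin{equation}\label{S2}
 \int_{A_k}\Sigma_2:\nabla\zeta\dd x=0\qquad\text{for all }\zeta\in W^{1,1}(A_k;\R^3).
\end{equation}
Define $L$ on $\Omega_T$ by
\[
 \Sigma=\sigma h_0\,e_3\otimes e_3+\Sigma_1+\Sigma_2+L .
\]

\begin{lemma}\label{l:L}
The field $L$ is bounded, and $L\in C^1([0,T];L^2(\Omega))$.
\end{lemma}

\begin{proof}
In the outer region $L$ is smooth in $t$, with bounded time derivatives. On
$A_k$ with $k\ge k_0$ we claim that
\begin{equation}\label{Lest}
 L=\beta\,(e_r\otimes e_r+e_\vartheta\otimes e_\vartheta)+O(\beta\delta),\qquad
 \partial_sL=O(\beta\delta).
\end{equation}
We start from the identity
\[
 \sigma h_0^2/h=\sigma h_0-\eta_k\beta U+\sigma u^2/h .
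\]
It shows that $\Sigma-\sigma h_0e_3\otimes e_3$ and its $s$-derivative are
$O(\beta)$. The same is true of $\Sigma_1$ and $\Sigma_2$. This proves
\eqref{Lest} outside the bulk.

In the bulk, the quantities $\partial_rz$, $u$, $\lambda(x,\Fe)-\lambda^*$ and
$\beta^{-1}\mathop{\rm div}X$ are $O(\delta_k)$, and so are their
$s$-derivatives. Insert \eqref{cell} into \eqref{piola}. In the
$e_3\otimes e_3$ component, $\beta\,\partial_3\Gamma(\lambda^*)=\beta U$ cancels
the term $-\beta U$ in the identity above. In the planar components,
$\beta\mu Y_j$ gives $\Sigma_1$ and $\beta\,\partial_\xi H_j$ gives $\partial_3X$.
This proves \eqref{Lest}.

By \eqref{sizes}, $\beta$ is bounded and $|\dot L|\le C\Lambda r_k^{-2}\delta$ on
$A_k$. By \eqref{gauge} and \eqref{small}, $\sup_t|\dot L|\in L^2(\Omega)$. The
lemma follows by dominated convergence.
\end{proof}

Define the loading by
\[
 \langle\ell(t),\zeta\rangle=\int_{\mathbb D}\sigma h_0\,
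 \big(\zeta_3(x',\pi)-\zeta_3(x',0)\big)\dd x'+\int_\Omega L(t):\nabla\zeta\dd x .
\]
Since $\sigma\in L^1$ and $W^{1,q_\Phi}\subset C(\overline\Omega)\cap H^1$,
condition (L) holds.

Let $\varphi(t)+\zeta\in\cF$ have finite energy. Then $\sigma|\nabla\zeta|$ is
integrable by \eqref{Wlow}. So \eqref{S1}, \eqref{S2} and Fubini's theorem give
$\int\Sigma:\nabla\zeta=\langle\ell(t),\zeta\rangle$. By Lemma~\ref{l:W},
\[
 W\big(x,(\nabla\varphi+\nabla\zeta)P^{-1}\big)\ge
 W_{\rm c}\big(x,(\nabla\varphi+\nabla\zeta)P^{-1}\big)\ge\We+\Sigma:\nabla\zeta ,
\]
and the last inequality is strict wherever $\nabla\zeta\ne0$. Thus $\varphi(t)$
is the unique minimizer. This proves (i).

\subsection{The driving force and the plastic rate}

On $A_k$ with $k\ge k_0$, \eqref{back} and \eqref{sizes} give
\[
 |\nabla u|\le C\delta_k|h_0'|,\qquad|\nabla^2h|\le C\sigma/\omega,\qquad
 \nabla^2u=\partial_3^2u\;e_3\otimes e_3+O(\delta\sigma/\omega).
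\]
Write $\Delta_qh=\mathbb A(\nabla h):\nabla^2h$ in nondivergence form. The first
estimate gives
\[
 \mathbb A(\nabla h)=\omega\big(\mathbf 1+(q-2)e_r\otimes e_r\big)+O(\omega\delta_k).
\]
Since $\omega\,\partial_3^2u=\eta_k\sigma\,\partial_\xi^2U=-\sigma\,\partial_3z$, we
obtain
\[
 -\Delta_qh=\sigma(1+\partial_3z)+O(\sigma\delta).
\]
On the other hand, $\Sigma=\sigma h_0e_3\otimes e_3+O(\beta)$ and
$\beta\le C\sigma\delta$. So \eqref{Fe} gives
\[
 B=-\Fe^{\mathsf T}\Sigma=-\sigma(1+\partial_3z)\,e_3\otimes e_3+O(\sigma\delta).
\]
The leading terms cancel, and
\begin{equation}\label{Xi}
 \Xi=\D K(P)+O(\sigma\delta)\qquad\text{on }A_k .
\end{equation}
In the outer region $|\Xi|\le C$, by \eqref{back} and \eqref{piola}.

These pointwise formulas represent $\Xi$ as a functional on $W^{1,q}(\Omega)$.
Indeed, $h$ is smooth off the axis and has zero normal derivative on
$\partial\Omega$. Also $|\Delta_qh|\le C\sigma\in L^1$, and the flux of
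$|\nabla h|^{q-1}$ through $\{r=r_k\}$ is $O(r_k^{2-b})$, which tends to $0$.

By \eqref{gauge}, \eqref{small} and \eqref{Xi}, we have
$\|\Xi(t)\|_{L^{p'}}\le C$. Furthermore, on $A_k$,
\[
 |\dot P|\le CN_k\alpha\le C\Lambda r^{b-2},
\]
and $r^{b-2}\in L^p(\Omega)$ because $b>2/p'$. As $\dot P=0$ in the outer region,
$\|\dot P(t)\|_{L^p}\le1$ for large $k_0$. So $(\varphi,P)$ is admissible, and
\begin{equation}\label{C1}
 \Psi_P(\dot P)+\Psi_P^*(-\Xi)+\int_\Omega\Xi:\dot P\dd x\le C_1\qquad\text{for all }t,
\end{equation}
where $C_1$ is independent of $\Lambda$.

\subsection{Conclusion of the proof}

For $k\ge k_0$ let $\Omega_k=\Omega\cap\{r>r_k\}$, and put
\[
 \cE_k(t)=\int_{\Omega_k}\Big(\frac1q|\nabla P|^q+K(P)+\We
 -(\sigma h_0e_3\otimes e_3+L):\nabla\varphi\Big)\dd x .
\]
By (i), $\cE_k(t)\to\cE(t,P(t))$ for every $t$. Only finitely many frequencies
occur in $\Omega_k$, and $\dot P$ vanishes near $\{r=r_k\}$. So we may
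differentiate and integrate by parts:
\[
 \dot\cE_k=\int_{\Omega_k}\Big(\Xi:\dot P-\dot L:\nabla\varphi
 +(\Sigma_1+\Sigma_2):\nabla\dot\varphi\Big)\dd x .
\]
The term with $\Sigma_2$ vanishes by \eqref{S2}. By the second formula in
\eqref{S1},
\[
 \int_{\Omega_k}\Sigma_1:\nabla\dot\varphi\dd x=-2\pi^2\,(\chi\dot v)(t,r_k)
 =-2\pi^2\eps\Lambda\sin^2(N_kt).
\]
Integrate over a time interval and let $k\to\infty$. The other two terms
converge by dominated convergence. We obtain \eqref{defect} with
$\kappa=\pi^2\eps\Lambda$, which proves (ii).

Now fix $\Lambda$ so that $\kappa>C_1$, and then fix $k_0$ large. By
\eqref{defect} and \eqref{C1}, $\dot\cJ\le C_1-\kappa<0$. So $(\varphi,P)$ is an
EDI solution, and $\cJ$ is strictly decreasing.

Finally, \eqref{Xi} and \eqref{small} show that $\Xi$ is bounded on the bulks,
uniformly in $k$. At points of the bulks where \eqref{flow} holds, the
superlinearity of $R$ therefore gives a uniform bound on $|\dot P|$. But in the
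bulk of $A_k$,
\[
 |\dot P|=N_k\alpha|\partial_sU|\ge c\,r_k^{b-2}|\partial_sU|,\qquad
 \frac1\pi\int_0^\pi|\partial_sU|^2\dd\xi\ge\frac{\eps^2}2\cos^2s .
\]
Since $b<2$, the rate $\dot P$ is essentially unbounded on the union of the
bulks in every time interval. This proves (iii).\hfill$\Box$

\section{Limitations and open questions}\label{s:ext}

Theorem~\ref{thm:counter} shows that, under the assumptions of \cite{MRS}, an
EDI solution need not solve the plasticity system. Objectivity, uniqueness of
the elastic minimizer and injectivity of the deformation do not prevent this.
Two questions are left open.

First, the theorem does not exclude a different solution, with the same initial
datum, that satisfies the EDB. Nor do we claim that our pair is a limit of a
time discretization. For $R$ of power growth, a general existence proof for EDB
solutions would have to select particular EDI solutions. For sufficiently fast
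growth, Theorem~\ref{thm:ex} makes such a selection unnecessary.

Second, the material in the example is inhomogeneous and anisotropic, and its
moduli and its dead load are unbounded near the axis. For a specific homogeneous
material under regular loads the chain rule may still hold. By
Theorem~\ref{thm:ex}(iii), it would follow from an $L^{p'}$ bound on the energy
density of elastic minimizers.

\end{document}
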